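\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Balanced presentations of solvable groups]{Alexander invariants and balanced presentations of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

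\subjclass[2020]{Primary 20F05, 20F16. Secondary 13D05, 55N25, 57K40.}
\keywords{Balanced presentation, deficiency, solvable group, Hirsch length, Alexander invariant, characteristic variety.}

\begin{abstract}
We determine the finite Hirsch lengths of solvable groups that have a balanced presentation and first Betti number at least two. When the Betti number is two, every length $h\ge 2$ occurs. When it is at least three, the only such group is $\Z^3$. This answers a question of Hillman, for groups of finite Hirsch length. The rigidity statement follows from a general result on the Alexander invariants of $2$-complexes with Euler characteristic at most one.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec:intro}

The \emph{deficiency} $\df(G)$ of a finitely presented group $G$ is the largest value taken, over all finite presentations, by the number of generators minus the number of relators. A presentation is \emph{balanced} if these two numbers agree. A group has such a presentation exactly when $\df(G)\ge 0$.

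Solvable groups of positive deficiency are well understood: by a theorem of Wilson \cite{Wi}, they are $\Z$ and the Baumslag--Solitar groups $BS(1,m)$. In deficiency zero no classification is known. A first task is to find out which values are taken by two basic invariants: the first rational Betti number $\beta_1(G)$, and the \emph{Hirsch length} $h(G)$, which is the sum of the torsion-free ranks of the factors of the derived series.

The earlier work relies on Betti numbers with constant coefficients. A group with a balanced presentation is \emph{homologically balanced}, meaning that $\beta_2(G;\F)\le\beta_1(G;\F)$ for every field $\F$. Building on work of Lubotzky \cite{Lu}, Hillman showed in \cite{H2} that a nilpotent group with a balanced presentation and $h>3$ must have $\beta_1=2$. In \cite{H3} he turned to virtually solvable groups, and proved that no poly-$\Z$ group with $\beta_1=3$ and $h\in\{4,5\}$ is homologically balanced. He left open the following question: \emph{is there a solvable group with a balanced presentation, $\beta_1=2$ or $3$, and Hirsch length greater than $5$?} Constant coefficients cannot give a negative answer, because homologically balanced groups with these invariants do exist; see \cite{H3} and Example \ref{ex:hombal}.

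We answer the question for all finite Hirsch lengths. The two values of $\beta_1$ behave in opposite ways.

\begin{theorem}[Corollary \ref{cor:solv}]
\label{thm:intro1}
Let $G$ be a solvable group of finite Hirsch length with a balanced presentation. If $\beta_1(G)\ge 3$, then $G\cong\Z^3$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:gamma}]
\label{thm:intro2}
For every $n\ge 2$, the balanced presentation
\[
\Gamma_n=\langle a,y,z \mid [y,z]=1,\ a^z=aa^y,\ aa^ya^{y^n}=1\rangle
\]
defines a semidirect product $\Z^n\rtimes\Z^2$, with $\beta_1(\Gamma_n)=2$ and $h(\Gamma_n)=n+2$.
\end{theorem}

Here and below, $g^k=k^{-1}gk$ for group elements $g$ and $k$. In Corollary \ref{cor:table} we combine these theorems to compute the largest possible deficiency of a solvable group with $\beta_1\in\{2,3\}$ and any given finite Hirsch length.

To prove Theorem \ref{thm:intro1} we use twisted coefficients, which have served to bound deficiencies since the work of Swan \cite{Sw}. Let $K$ be the kernel of the projection of $G$ onto its maximal free abelian quotient $Q\cong\Z^b$. The \emph{Alexander invariant} $A=K/K'$ is a module over $\Z Q$. Its complex support consists, away from the trivial character, of the rank one local systems on $Q$ for which the first homology of $G$ is non-zero. When $G$ is virtually polycyclic, this characteristic variety is finite \cite{PP}. On the other hand, a balanced presentation forces each of its components to have codimension at most two. For $b\ge 3$, there can therefore be no component at all.

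To deduce that $A$ itself vanishes, one has to work over $\Z$ and include the trivial character. For groups that are not polycyclic, one must also exclude large components in positive characteristic. We do this by means of a theorem of Bieri and Strebel \cite{BS}. The outcome is the following general statement. We write $\cd X\le d$ if $H^i(X;M)=0$ for all $i>d$ and all local systems $M$ on $X$.

\begin{theorem}[Theorem \ref{thm:main}]
\label{thm:intro3}
Let $X$ be a connected finite CW-complex with $\cd X\le 2$ and $\chi(X)\le 1$. Suppose that $G=\pi_1(X)$ has no non-abelian free subgroup, and that $\beta_1(G)\ge 3$. Then $\chi(X)=1$, and one of the following holds.
\begin{enumerate}
\item $G/G'\cong\Z^3$ and $G'$ is perfect.
\item The Alexander invariant of $G$ is a torsion-free abelian group of infinite rank, and all its associated primes have height $2$.
\end{enumerate}
\end{theorem}

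Section \ref{sec:alex} contains the commutative algebra, and a version of Theorem \ref{thm:intro1} in all dimensions for polycyclic groups (Theorem \ref{thm:poly}). In Section \ref{sec:free} we prove Theorem \ref{thm:intro3} and apply it to embeddings of $3$-manifolds in $S^4$. Section \ref{sec:two} is devoted to the groups $\Gamma_n$.

Two cases remain open. The first is that of solvable groups with $\beta_1=3$ and \emph{infinite} Hirsch length: Theorem \ref{thm:intro3} constrains their Alexander invariants, but we do not know whether any of them has a balanced presentation. (For $\beta_1=2$, Baumslag's group \cite{Ba} is such an example.) The second is that of groups which are only virtually solvable, with $\beta_1=3$ and finite Hirsch length. For these we prove that $G'$ is perfect, but not that it is trivial.

\section{Alexander invariants in small Euler characteristic}
\label{sec:alex}

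In this section we show that a small Euler characteristic bounds the codimension of the homology of free abelian covers. No assumption on free subgroups is needed yet.

Let $Q$ be a free abelian group of rank $b\ge 1$, and set $\Lambda=\Z Q$. This is a regular Noetherian unique factorization domain, and
\begin{equation}
\label{eq:dim}
\hgt\p+\dim\Lambda/\p=b+1
\end{equation}
for every prime $\p$. The augmentation ideal $I$ is a prime of height $b$. Hence the residue field of $\Lambda_I$, which is the localization at $I$ of $\Z=\Lambda/I$, has projective dimension $b$.

Let $X$ be a connected finite CW-complex with fundamental group $G$. Fix an epimorphism $\nu\colon G\to Q$, with kernel $K$, and let $X^\nu$ be the corresponding cover. The homology groups of $X^\nu$ are finitely generated $\Lambda$-modules, with
\[
H_0(X^\nu)=\Z, \qquad H_1(X^\nu)=K/K'=:A .
\]
A $\Lambda$-module is called $\Lambda$-torsion if its rank over $\Lambda$ is zero.

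\begin{lemma}
\label{lem:proj}
Let $d\ge 2$, and suppose that $\cd X\le d$. Then the cellular chain complex of $X^\nu$ is homotopy equivalent to a complex
\[
0\to P_d\xrightarrow{\ \partial_d\ }P_{d-1}\to\cdots\to P_0\to 0
\]
of finitely generated projective $\Lambda$-modules. Suppose, in addition, that $H_i(X^\nu)$ is $\Lambda$-torsion for all $i<d$, and that $e=(-1)^d\chi(X)$ is at most $1$. Then $e\in\{0,1\}$, and $Z=\ker\partial_d$ is locally free of rank $e$.
\end{lemma}

\begin{proof}
Let $C_\bullet$ be the cellular chain complex, and let $m$ be its top degree. If $m>d$, then $H^m(\Hom_\Lambda(C_\bullet,C_m))=0$. The identity of $C_m$ is thus a coboundary, which says that $\partial_m$ is split injective. Hence $C_\bullet$ is the sum of a contractible complex and a shorter complex of finitely generated projective modules. Repeating this step proves the first claim.

The alternating sum of the $\Lambda$-ranks of the modules $H_i(X^\nu)$ is $\chi(X)$. Under the additional hypotheses, $Z=H_d(X^\nu)$ therefore has rank $e$, and in particular $e\ge 0$. If $e=0$, then $Z=0$, since $Z$ is torsion-free over $\Lambda$.

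Suppose that $e=1$, and let $R=\Lambda_\p$ be the localization at a prime. Then $Z_\p$ is the kernel of a map between free $R$-modules. So it is the intersection of some $R^m$ with a line defined over the fraction field of $R$. As $R$ is a unique factorization domain, this line contains a vector of $R^m$ whose coordinates have greatest common divisor $1$. This vector generates $Z_\p$ freely.
\end{proof}

In dimension two, the lemma controls all associated primes of $A$, including those that contain $I$.

\begin{prop}
\label{prop:height}
Suppose that $\cd X\le 2$, that $\chi(X)\le 1$, and that $A$ is $\Lambda$-torsion. Then $\chi(X)\ge 0$, and the following hold.
\begin{enumerate}
\item \label{h1} Every $\p\in\Ass A$ has height at most $\chi(X)+1$.
\item \label{h2} If $A=0$, then $b\le\chi(X)+2$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $b\ge 1$, the module $H_0(X^\nu)=\Z$ is $\Lambda$-torsion. Thus Lemma \ref{lem:proj} applies with $d=2$, and gives $\chi(X)\in\{0,1\}$. Set $N=\coker\partial_2$. The exact sequence
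\[
0\to Z\to P_2\to P_1\to N\to 0,
\]
in which $Z$ is locally free of rank $\chi(X)$, shows that
\begin{equation}
\label{eq:pd}
\pd N_\p\le\chi(X)+1 \quad\text{for every prime } \p .
\end{equation}

Part \eqref{h1}. The module $A$ is a submodule of $N$. If $\p\in\Ass A$, then $N_\p$ has depth zero. By the Auslander--Buchsbaum formula \cite[Theorem 1.3.3]{BH}, its projective dimension equals the depth of the regular local ring $\Lambda_\p$, which is $\hgt\p$. Now apply \eqref{eq:pd}.

Part \eqref{h2}. If $A=0$, then $0\to N\to P_0\to\Z\to 0$ is exact. Localizing at $I$, we obtain $b\le\pd N_I+1\le\chi(X)+2$.
\end{proof}

For polycyclic groups, Lemma \ref{lem:proj} already implies a rigidity theorem in every dimension. A \emph{$(G,d)$-complex} is a connected finite CW-complex of dimension at most $d$, with fundamental group $G$ and with $\pi_i=0$ for $1<i<d$. The $d$-skeleton of the torus $T^{d+1}$ is a $(\Z^{d+1},d)$-complex with $(-1)^d\chi=1$.

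We will use the acyclicity lemma of Peskine and Szpiro \cite[Lemme 1.8]{PS}, in the following form. Let $0\to F_s\to\cdots\to F_0$ be a complex of finitely generated free modules over a Noetherian local ring of depth at least $s$. If its homology in positive degrees has finite length, then this homology is zero.

\begin{theorem}
\label{thm:poly}
Let $d\ge 2$, and let $G$ be a polycyclic group with $\beta_1(G)\ge d+1$. If there is a $(G,d)$-complex $X$ with $(-1)^d\chi(X)\le 1$, then $G\cong\Z^{d+1}$.
\end{theorem}

\begin{proof}
Let $\nu$ be the projection onto the maximal free abelian quotient, so that $b=\beta_1(G)$. For $i<d$ we have $H_i(X^\nu)=H_i(K;\Z)$. This is a finitely generated abelian group, because $K$ is polycyclic. By \eqref{eq:dim}, every prime in its support has height at least $b$. In particular, Lemma \ref{lem:proj} applies. We obtain a complex of locally free modules
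\[
D_\bullet\colon\quad 0\to Z\to P_d\to\cdots\to P_0\to 0,
\]
which is exact in degrees $d+1$ and $d$, and has homology $H_i(K;\Z)$ in each degree $i<d$.

Suppose that $\bigoplus_{0<i<d}H_i(K;\Z)\ne 0$, and let $\p$ be a minimal prime in its support. The ring $\Lambda_\p$ has depth at least $b\ge d+1$. The homology of $(D_\bullet)_\p$ in positive degrees is non-zero and of finite length. This contradicts the acyclicity lemma.

It follows that $K$ is perfect, hence trivial, and $G\cong\Z^b$. Moreover, $D_\bullet$ is a locally free resolution of $\Z$. Localizing at $I$ gives $b\le d+1$.
\end{proof}

\section{Groups without free subgroups}
\label{sec:free}

The Alexander invariant of a solvable group of finite Hirsch length need not be finitely generated as an abelian group, and its torsion subgroup may be infinite. In this section we show that, when $b\ge 3$, such torsion cannot contribute associated primes of small height. This completes the proofs of Theorems \ref{thm:intro1} and \ref{thm:intro3}.

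We keep the notation $G$, $K$, $Q$, $A$ of Section \ref{sec:alex}. For a non-zero homomorphism $v\colon Q\to\R$, let $Q_v$ be the monoid $\{q\in Q\mid v(q)\ge 0\}$. The following result is obtained by combining Theorems A and B of \cite{BS}.

\begin{theorem}[Bieri--Strebel]
\label{thm:bs}
Suppose that $G$ is finitely presented and has no non-abelian free subgroup. Then, for every non-zero $v\in\Hom(Q,\R)$, the module $A$ is finitely generated over $\Z Q_v$ or over $\Z Q_{-v}$.
\end{theorem}

We will need it in the form of a statement about annihilators, also due to Bieri and Strebel.

\begin{lemma}
\label{lem:ann}
Under the hypotheses of Theorem \ref{thm:bs}, let $v\ne 0$. After possibly replacing $v$ by $-v$, the module $A$ is annihilated by an element $1-\lambda\in\Lambda$ such that $v$ is positive on the support of $\lambda$. In particular, $A$ is $\Lambda$-torsion.
\end{lemma}

\begin{proof}
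We may assume that $A$ is generated by $a_1,\dots,a_m$ over $\Z Q_v$. Choose $q\in Q$ with $v(q)>0$, and write $q^{-1}a_i=\sum_j\lambda_{ij}a_j$ with $\lambda_{ij}\in\Z Q_v$. The determinant of the matrix $(\delta_{ij}-q\lambda_{ij})$ annihilates $A$ and has the required form.
\end{proof}

Let $\F$ be a field and let $0\ne f\in\F Q$. We denote by $\ini_v f$ the sum of those terms of $f$ on which $v$ is minimal. Since $\F Q$ is a domain, $\ini_v(fg)=\ini_v f\cdot\ini_v g$. The units of $\F Q$ are the \emph{monomials} $cq$, with $c\in\F^\times$ and $q\in Q$. The next lemma is false for $b=2$, as the polynomial $1+t_1+t_2$ shows.

\begin{lemma}
\label{lem:newton}
Suppose that $b\ge 3$, and that $f\in\F Q$ has at least two terms. Then there is $v\ne 0$ such that neither $\ini_v f$ nor $\ini_{-v}f$ is a monomial.
\end{lemma}

\begin{proof}
Let $\Delta\subset Q\otimes\R$ be the Newton polytope of $f$. If $\dim\Delta<b$, we may take any non-zero $v$ that is constant on $\Delta$. So assume that $\dim\Delta=b$.

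Let $T$ be the set of non-zero $v$ whose minimum on $\Delta$ is attained at more than one point. Equivalently, $v\in T$ when $v\ne0$ and $\ini_v f$ is not a monomial. We must show that $T$ meets $-T$.

We first check that $T$ is connected. It is the union, over the edges $E$ of $\Delta$, of the convex sets
\[
T_E=\{v\ne 0\mid v \text{ attains its minimum on all of } E\}.
\]
If $E$ lies in a facet, then $T_E$ contains the inner normal of that facet. Every edge lies in some facet. Any two facets are joined by a chain of facets in which consecutive ones share a face of dimension $b-2$, and this face contains an edge because $b\ge 3$. Connectedness follows.

The complement of $T$ in $\Hom(Q,\R)\setminus\{0\}$ is the disjoint union of open sets $U_w$ indexed by the vertices of $\Delta$, where $v\in U_w$ if $w$ is the only point at which $v$ is minimal. Suppose that $-T$ is disjoint from $T$. Being connected, $-T$ then lies in a single $U_w$. So every $v\in T$ attains its maximum at $w$. But the inner normal of a facet containing $w$ belongs to $T$ and attains its minimum at $w$. It is therefore constant on $\Delta$, which contradicts $\dim\Delta=b$.
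\end{proof}

\begin{prop}
\label{prop:small}
Suppose that $G$ is finitely presented and has no non-abelian free subgroup, and that $b\ge 3$. If $\p\in\Ass A$ has height at most $2$, then $\hgt\p=2$ and $\p\cap\Z=0$.
\end{prop}

\begin{proof}
We claim that, for every prime number $p$, the image of $\p$ in $\F_pQ$ is not contained in a proper principal ideal. Suppose it lies in $(f)\ne\F_pQ$. If $f=0$, we may replace $f$ by any non-zero non-unit, so we may assume that $f$ has at least two terms. Choose $v$ as in Lemma \ref{lem:newton}; the conclusion of that lemma is unaffected by changing the sign of $v$. Let $1-\lambda$ be the element given by Lemma \ref{lem:ann}. It belongs to $\p$, so its reduction mod $p$ is of the form $fg$. Taking initial forms, we find that $1=\ini_v f\cdot\ini_v g$. Hence $\ini_v f$ is a monomial, a contradiction.

Suppose now that $\p$ contains a prime number $p$. Its image in the unique factorization domain $\F_pQ$ is then a prime of height at most $1$, hence a proper principal ideal. This contradicts the claim, and so $\p\cap\Z=0$.

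Finally, suppose that $\hgt\p\le 1$. Then $\p=(f)$ for some $f\in\Lambda$. As $\p\cap\Z=0$, either $f=0$ or $f$ has at least two terms. Choose a prime number $p$ dividing no non-zero coefficient of $f$. The image of $\p$ in $\F_pQ$ is again a proper principal ideal, which is impossible.
\end{proof}

We can now prove the general result. From here on, $Q$ is the maximal free abelian quotient of $G$, so that $b=\beta_1(G)$.

\begin{theorem}
\label{thm:main}
Let $X$ be a connected finite CW-complex with $\cd X\le 2$ and $\chi(X)\le 1$. Suppose that $G=\pi_1(X)$ has no non-abelian free subgroup, and that $\beta_1(G)\ge 3$. Then $\chi(X)=1$, and one of the following holds.
\begin{enumerate}
\item \label{m1} $G/G'\cong\Z^3$ and $G'$ is perfect.
\item \label{m2} $A$ is a torsion-free abelian group of infinite rank, and all its associated primes have height $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
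By Lemma \ref{lem:ann}, the module $A$ is $\Lambda$-torsion. We may therefore use Proposition \ref{prop:height}.

Suppose first that $A=0$. Then $3\le b\le\chi(X)+2\le 3$, so that $b=3$ and $\chi(X)=1$. Moreover, $K=K'\subseteq G'\subseteq K$. This is case \eqref{m1}.

Suppose now that $A\ne 0$, and let $\p\in\Ass A$. We have $\hgt\p\le\chi(X)+1\le 2$. By Proposition \ref{prop:small}, $\hgt\p=2$ and $\p\cap\Z=0$. In particular, $\chi(X)=1$. Since no associated prime contains a non-zero integer, $A$ is torsion-free as an abelian group. Finally, $\Lambda/\p$ embeds in $A$, and the $\Q$-algebra $(\Lambda/\p)\otimes\Q$ has Krull dimension $b-2\ge 1$. It is thus infinite-dimensional over $\Q$, and $A$ has infinite rank. This is case \eqref{m2}.
\end{proof}

\begin{corollary}
\label{cor:solv}
Let $G$ be a solvable group of finite Hirsch length with $\beta_1(G)\ge 3$. Suppose that $G$ is the fundamental group of a connected finite CW-complex $X$ with $\cd X\le 2$ and $\chi(X)\le 1$. Then $G\cong\Z^3$ and $\chi(X)=1$. This applies, in particular, when $G$ has a balanced presentation.
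\end{corollary}

\begin{proof}
The group $A$ is an abelian section of $G$, so its torsion-free rank is at most $h(G)$. This rules out case \eqref{m2} of Theorem \ref{thm:main}. In case \eqref{m1}, the group $G'$ is both perfect and solvable, hence trivial. For the last assertion, note that the $2$-complex of a balanced presentation has Euler characteristic $1$.
\end{proof}

For a virtually solvable group of finite Hirsch length, the same argument shows that case \eqref{m1} holds.

\begin{example}
\label{ex:hombal}
As in \cite{H3}, direct products give homologically balanced groups with $\beta_1=3$. Let $\theta\in \mathrm{SL}_3(\Z)$ be the companion matrix of $t^3-t-1$, and put $\Gamma=\Z^3\rtimes_\theta\Z$. The endomorphism $\theta-1$ is invertible over $\Z$. So is $\bigwedge^2\theta-1$, because $\bigwedge^2\theta$ is conjugate to the transpose of $\theta^{-1}$. The Wang sequence gives $H_1(\Gamma;\Z)=\Z$ and $H_2(\Gamma;\Z)=0$.

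The poly-$\Z$ group $G=\Z^2\times\Gamma$ has $h(G)=6$ and $H_1(G;\Z)\cong H_2(G;\Z)\cong\Z^3$. Thus $\beta_1(G;\F)=\beta_2(G;\F)=3$ for every field $\F$. By Corollary \ref{cor:solv}, $G$ has no balanced presentation.
\end{example}

Allowing complexes with $\cd X\le 2$, rather than only presentation complexes, makes the result applicable to embeddings of $3$-manifolds in $S^4$. Embeddings whose complementary regions have abelian fundamental groups were studied by Hillman in \cite{H1}.

\begin{corollary}
\label{cor:embed}
Let $M$ be a closed connected $3$-manifold, embedded locally flatly in $S^4$, and let $X$ and $Y$ be the closures of the two complementary regions. Suppose that $\pi_1(M)$ maps onto both $\pi_1(X)$ and $\pi_1(Y)$, and that these two groups are solvable of finite Hirsch length. Then either $\beta_1(M)\le 4$, or $\beta_1(M)=6$ and $\pi_1(X)\cong\pi_1(Y)\cong\Z^3$.
\end{corollary}

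\begin{proof}
The regions are compact $4$-manifolds with boundary $M$, so they have finite homotopy type \cite{We}. The pair $(X,M)$ is $1$-connected. By Poincar\'e--Lefschetz duality, $H^i(X;L)\cong H_{4-i}(X,M;L)=0$ for $i\ge 3$ and every local system $L$. Hence $\cd X\le 2$, and likewise $\cd Y\le 2$.

The Mayer--Vietoris sequence and Alexander duality give
\[
\beta_1(M)=\beta_1(X)+\beta_1(Y),\qquad \chi(X)=1-\beta_1(X)+\beta_1(Y),
\]
and a symmetric formula for $\chi(Y)$. We may assume that $\beta_1(X)\ge\beta_1(Y)$, so that $\chi(X)\le 1$. If $\beta_1(M)\ge 5$, then $\beta_1(X)\ge 3$. Corollary \ref{cor:solv} yields $\pi_1(X)\cong\Z^3$ and $\chi(X)=1$. Consequently $\beta_1(Y)=3$ and $\chi(Y)=1$, and the same corollary applies to $Y$.
\end{proof}

\section{First Betti number two}
\label{sec:two}

When $b=2$, Proposition \ref{prop:height} no longer excludes Alexander invariants of finite rank. We now show that every finite rank does occur.

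Our starting point is Baumslag's group \cite{Ba}, which has the presentation
\[
\langle a,y,z\mid [y,z]=1,\ a^z=aa^y,\ [a,a^y]=1\rangle .
\]
We replace its last relation by one that makes the derived group finitely generated, while still implying $[a,a^y]=1$. The argument that spreads this commutation relation to all conjugates of $a$ is Baumslag's. A similar induction appears in \cite{H3}.

For $n\ge 2$, let $A_n=\Z[t]/(t^n+t+1)$. This is a free abelian group of rank $n$, and both $t$ and $1+t=-t^n$ are units of $A_n$.

\begin{theorem}
\label{thm:gamma}
For $n\ge 2$, the group
\[
\Gamma_n=\langle a,y,z \mid [y,z]=1,\ a^z=aa^y,\ aa^ya^{y^n}=1\rangle
\]
is isomorphic to $A_n\rtimes\Z^2$, where the generators $y$ and $z$ of $\Z^2$ act by multiplication by $t$ and $1+t$, respectively. It has $\beta_1(\Gamma_n)=2$ and $h(\Gamma_n)=n+2$, and it admits a presentation with two generators and two relators.
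\end{theorem}

\begin{proof}
Put $a_i=a^{y^i}$ for $i\in\Z$. Since $y$ commutes with $z$, the defining relations give
\begin{equation}
\label{eq:rel}
a_i^z=a_ia_{i+1}=a_{i+n}^{-1}\qquad\text{for all } i\in\Z .
\end{equation}
Conjugate the relation $a_ia_{i+1}a_{i+n}=1$ by $z$, using $a_j^z=a_{j+n}^{-1}$. After a shift of indices, this gives $a_i^{-1}a_{i+1}^{-1}a_{i+n}^{-1}=1$, that is, $a_{i+n}^{-1}=a_{i+1}a_i$. Comparison with \eqref{eq:rel} shows that $a_i$ commutes with $a_{i+1}$.

Assume inductively that $a_i$ commutes with $a_j$ whenever $|i-j|\le k$, where $k\ge 1$. Conjugating $[a_i,a_{i+k}]=1$ by $z$, we see that $a_ia_{i+1}$ commutes with $a_{i+k}a_{i+k+1}$. The element $a_{i+1}$ commutes with both factors of the second product, and $a_i$ commutes with $a_{i+k}$. It follows that $a_i$ commutes with $a_{i+k+1}$. Hence the subgroup $N$ generated by all the $a_i$ is abelian.

By \eqref{eq:rel}, we have $N^y=N^z=N$. So $N$ is normal, and $\Gamma_n/N\cong\Z^2$. With $t$ acting as conjugation by $y$, the group $N$ is a cyclic $\Z[t^{\pm1}]$-module annihilated by $t^n+t+1$. This gives a surjection $A_n\to N$ with $1\mapsto a$. In the other direction, the defining relations hold in $A_n\rtimes\Z^2$ when $a$ is sent to $1\in A_n$. The resulting homomorphism $\Gamma_n\to A_n\rtimes\Z^2$ is the identity on the quotient $\Z^2$, and the composite $A_n\to N\to A_n$ is also the identity. Therefore it is an isomorphism, and $h(\Gamma_n)=n+2$. The relation $a^z=aa^y$ kills $a$ in the abelianization, which is thus $\Z^2$.

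For the last claim, replace the generator $a$ by $\eta=ay^{-1}$. Then $aa^y=\eta^2y^2$. In the presence of $[y,z]=1$, the second relation becomes $\eta^z=\eta^2y$. We may use it to eliminate $y$, which leaves two generators and two relators.
\end{proof}

To finish, we collect our results. For integers $h\ge b$, let $\delta(b,h)$ be the largest deficiency of a finitely presented solvable group with first Betti number $b$ and Hirsch length $h$.

\begin{corollary}
\label{cor:table}
We have
\[
\delta(2,h)=\begin{cases}1 & \text{if } h=2,\\ 0 & \text{if } h\ge 3,\end{cases}
\qquad\qquad
\delta(3,h)=\begin{cases}\phantom{-}0 & \text{if } h=3,\\ -1 & \text{if } h\ge 4,\end{cases}
\]
and each of these values is attained by a poly-$\Z$ group. Moreover, $\delta(b,h)<0$ for $b\ge 4$.
\end{corollary}

\begin{proof}
We begin with the upper bounds. A group $G$ has a presentation complex $X$ with $\chi(X)=1-\df(G)$. For $b\ge 3$, all the bounds follow from Corollary \ref{cor:solv}.

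Let $b=2$, and suppose that $\df(G)\ge 1$. We show that $G\cong\Z^2$ and $\df(G)=1$; this is also a consequence of \cite{Wi}. By Lemma \ref{lem:ann} and Proposition \ref{prop:height}, $\chi(X)=0$, and every $\p\in\Ass A$ has height $1$. So $\p$ is generated either by a prime number, or by a Laurent polynomial with at least two terms. The first case is impossible, because the element $1-\lambda$ from Lemma \ref{lem:ann} is non-zero modulo every prime number. In the second case $\Lambda/\p$ has infinite torsion-free rank, which is impossible since $h(G)<\infty$. Hence $A=0$. Then $K$ is perfect and solvable, and $G\cong\Z^2$.

For the lower bounds, the groups $\Z^2$ and $\Z^3$ settle the cases $h=b$. The integral Heisenberg group
\[
\langle x,y\mid [x,[x,y]]=[y,[x,y]]=1\rangle
\]
and the groups $\Gamma_n$ provide, for every $h\ge 3$, a poly-$\Z$ group $\Gamma$ with $\beta_1(\Gamma)=2$ and $h(\Gamma)=h$ that has two generators and two relators. This shows that $\delta(2,h)\ge 0$. The group $\Z\times\Gamma$ has first Betti number $3$, Hirsch length $h+1$, and a presentation with three generators and four relators. This shows that $\delta(3,h+1)\ge -1$.
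\end{proof}

\end{document}
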